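# The refined local converse theorem for SO(2n): the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Zhang proved that a generic supercuspidal representation of $\mathrm{SO}_4(F)$ is determined by its twisted standard and $\wedge^2_+$ gamma factors. We determine all ranks $n$ and all $p$-adic fields $F$ for which the corresponding statement holds for split $\mathrm{SO}_{2n}(F)$. It holds, for all generic discrete series, if $n$ is less than an explicit integer $N(F)$ depending only on the residue field. For every $n\ge N(F)$ it fails for supercuspidals, whichever representations of the dual group are used. We also determine the growth rate of the degree of the twists required.

## 1. Introduction

Let $F/\mathbb Q_p$ be a finite extension with residue field of order $q$ and uniformizer $\varpi$. Let $\psi$ be a nontrivial additive character of $F$. Let $\mathrm{SO}_{2n}$ be split, with $n\ge2$, and let $c$ be its outer automorphism coming from $\mathrm O_{2n}$. "Generic" refers to a fixed $c$-stable Whittaker datum.

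For an algebraic representation $r$ of $\mathrm{SO}_{2n}(\mathbb C)$ and an irreducible generic representation $\tau$ of $\mathrm{GL}_k(F)$, put
$$\gamma(s,\pi,r\times\tau,\psi)=\gamma(s,(r\circ\phi_\pi)\otimes\phi_\tau,\psi).$$
Thus our gamma factors are defined through Langlands parameters, as in [YZ, §1] and [AS]. Arthur's parameter $\phi_\pi$ is given only up to $c$, but the theorems below do not depend on how this ambiguity is resolved (§2.1). The $n$-th exterior power of the standard representation splits as $\wedge^n_+\oplus\wedge^n_-$, and $c$ exchanges the two summands.

### Previous results

- Hazeltine–Liu [HL] and Haan–Kim–Kwon [HKK] proved that the standard gamma factors with $k\le n$ determine a generic $\pi$, of given central character, up to $c$.
- Yan–Zhang [YZ] removed "up to $c$" for supercuspidals of $\mathrm{SO}_4$, using $\wedge_+^2$ factors that they define by a zeta integral. They raised the question whether $\wedge^n_+$ factors with $k\le n$ do the same in general, and reported a referee's counterexample for $n=3$.
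- Matringe [M] related the problem to Larsen's element-conjugacy [L]. He proved a converse theorem for all generic parameters of $\mathrm{SO}_4$. Using an example of Weidner [W], he gave non-discrete counterexamples for $n\ge3$ and $q\equiv1\pmod 4$.
- For $q\equiv3\pmod4$, Adrian–Stevens [AS] gave a supercuspidal counterexample for $n=3$ and noted that the method extends to odd $n$. They also gave non-discrete counterexamples in higher rank.

To my knowledge, the known results on removing "up to $c$" for $n\ge3$ are all negative.

### New results

Define
$$N(F)=\min\Big(\{p+1\}\ \cup\ \{\ell+d\ :\ \ell\text{ prime},\ d\ge1,\ 2\ell\mid q^d+1\}\Big).$$
Always $N(F)\ge3$, with equality exactly when $q\not\equiv1\pmod4$.

**Theorem A.**

1. *Suppose $n<N(F)$. Let $\pi,\pi'$ be generic discrete series representations of $\mathrm{SO}_{2n}(F)$. Suppose that, for irreducible generic representations $\tau$ of $\mathrm{GL}_k(F)$,*
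$$\gamma(s,\pi,\mathrm{std}\times\tau,\psi)=\gamma(s,\pi',\mathrm{std}\times\tau,\psi)\qquad\text{whenever }k\le n,$$
$$\gamma(s,\pi,\wedge^n_+\times\tau,\psi)=\gamma(s,\pi',\wedge^n_+\times\tau,\psi)\qquad\text{for all }k.\tag{$*$}$$
*Then $\pi\cong\pi'$.*

2. *Suppose $n\ge N(F)$. Then $\mathrm{SO}_{2n}(F)$ has a generic supercuspidal representation $\pi\not\cong\pi^c$ with $\gamma(s,\pi,r\times\tau,\psi)=\gamma(s,\pi^c,r\times\tau,\psi)$ for all $r$ and all $\tau$.*

In low rank this gives the following.

| Group | The refined converse theorem holds if and only if |
|---|---|
| $\mathrm{SO}_4$ | no condition (the known case) |
| $\mathrm{SO}_6$ | $q\equiv1\pmod4$ |
| $\mathrm{SO}_8,\ \mathrm{SO}_{10}$ | $q\equiv1\pmod{12}$ |
| $\mathrm{SO}_{12}$ | $q\equiv1,13,37\pmod{60}$ |
| $\mathrm{SO}_{14}$ | $q\equiv1\pmod{60}$ |

Part 1 applies whenever $q\equiv1\pmod{2\cdot n!}$. So in every rank it applies to $\mathbb Q_p$ for a positive proportion of primes $p$. Part 2 includes $p=2$, which the counterexamples of [M] and [AS] do not cover.

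For $n<N(F)$, let $\kappa(n,F)$ be the least $K$ such that part 1 remains true when $(*)$ is assumed only for $k\le K$. Applying the converse theorem for general linear groups to $\wedge^n_+\circ\phi_\pi$ gives $\kappa(n,F)\le\frac14\binom{2n}n$. The true size is much smaller, but it is not polynomial in $n$.

**Theorem B.** *Suppose $3\le n<N(F)$.*

1. *$\kappa(3,F)=2$.*
2. *$\log\kappa(n,F)=(1+o(1))\sqrt{2n\log n}$ as $n\to\infty$, uniformly in $F$.*
3. *$\kappa(n,F)>n$ for all $n\ge20$.*

*All the lower bounds are witnessed by supercuspidal representations.*

So for discrete series of $\mathrm{SO}_6$, the question of [YZ] has a positive answer exactly when $q\equiv1\pmod4$, and $\mathrm{GL}_1$ and $\mathrm{GL}_2$ twists of $\wedge^3_+$ then suffice. For $n\ge20$, the bound $k\le n$ is insufficient over every $F$.

## 2. Preliminaries

Write $W_F\supset I_F\supset P_F$ for the Weil, inertia and wild inertia groups. Representations of Weil groups are smooth, semisimple and finite-dimensional. Irreducible self-dual ones have finite image. We identify characters of $W_L$ and of $L^\times$. The character of a quadratic extension $L/M$ is $\omega_{L/M}$. For odd $p$, let $B$ be the biquadratic extension of $F$.

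### 2.1. Quoted results

A discrete parameter of $\mathrm{SO}_{2n}$, viewed as a representation of $W_F\times\mathrm{SL}_2(\mathbb C)$, is a multiplicity-free sum
$$\phi=\bigoplus_i\rho_i\otimes S_{a_i}$$
of irreducible orthogonal representations, with dimension $2n$ and determinant $1$. Here $\dim S_a=a$. Call $\phi$ **even** if all its summands have even dimension. Then every $\rho_i$ has even dimension, because $\rho_i$ is symplectic when $a_i$ is even. The isomorphism class of $\phi$ consists of two $\mathrm{SO}_{2n}(\mathbb C)$-conjugacy classes if $\phi$ is even, and of one otherwise.

**(F1) Classification.** The $c$-orbits of generic discrete series of $\mathrm{SO}_{2n}(F)$ correspond bijectively to the isomorphism classes of discrete parameters. We have $\pi\not\cong\pi^c$ exactly when $\phi$ is even. If all $a_i=1$, then $\pi$ is supercuspidal. See [A, Theorems 1.5.1 and 2.2.4, Proposition 8.3.2], [At], and [X, §2 and Theorem 3.3]. The last assertion is due to Mœglin.

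For each even $\phi$, match the two representations with the two conjugacy classes in either way. The other choice only exchanges the gamma factors of $\pi$ and $\pi^c$, so it affects neither theorem. Arthur's classification is used only through (F1).

**(F2) Converse theorem for $\mathrm{GL}_m$** [C, JL]. For $m\geq2$, two irreducible generic representations of $\mathrm{GL}_m(F)$ with the same central character are isomorphic if their gamma factors agree for all generic twists by $\mathrm{GL}_k(F)$ with $k\le m/2$. We apply this to tempered parameters through the local Langlands correspondence.

**(F3) Tame twists** [DH, Théorème 4.6]. Let $U$ be a representation of $W_F$ with $U^{P_F}=0$. There is $g_U\in F^\times$ such that $\gamma(s,T\otimes U,\psi)=\det T(g_U)$ for every tamely ramified virtual representation $T$ of dimension $0$. The $L$-factors here are trivial, so $\gamma=\varepsilon$.

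If $\psi$ has level one and $U$ is a character of level $m\ge1$ with $U(1+x)=\psi(bx)$ for $x\in\mathfrak p_F^m$, one may take $g_U=b^{-1}$ [BH, §23.8].

### 2.2. The virtual representation Δ

Call an orthogonal transformation **singular** if it has an eigenvalue $1$ or $-1$. Every orthogonal transformation of determinant $-1$ is singular. For $g\in\mathrm{SO}_{2n}(\mathbb C)$ put $\delta(g)=\operatorname{tr}\wedge_+^n(g)-\operatorname{tr}\wedge^n_-(g)$. On the diagonal torus we have the classical formula
$$\delta(t)=\pm\prod_{i=1}^n(t_i-t_i^{-1}).\tag{1}$$
Indeed, a weight with a zero coordinate is fixed by a reflection of $\mathbb C^{2n}$, so it has the same multiplicity in $\wedge^n_+$ and $\wedge^n_-$. The remaining weights $(\pm1,\dots,\pm1)$ have multiplicity one and form two Weyl orbits exchanged by $c$.

By (1), $\delta(g)=0$ exactly when $g$ is singular.

For a representation $\lambda$ with values in $\mathrm{SO}_{2n}(\mathbb C)$, define the virtual representation
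$$\Delta(\lambda)=\wedge_+^n\circ\lambda-\wedge^n_-\circ\lambda .$$
For $n\geq2$ it has dimension $0$ and determinant $1$. If $\lambda_1,\lambda_2$ are even-dimensional and special orthogonal, then (1) gives
$$\Delta(\lambda_1\oplus\lambda_2)=\pm\Delta(\lambda_1)\otimes\Delta(\lambda_2).\tag{2}$$
If $\lambda(w)$ is singular for all $w$ outside an open normal subgroup $H$ of finite index, then comparing characters gives
$$[W_F:H]\,\Delta(\lambda)=\operatorname{Ind}_H^{W_F}\Delta(\lambda|_H).\tag{3}$$

For a parameter $\phi$ put $\lambda_\phi(w)=\phi(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$ and $\Delta_\phi=\Delta(\lambda_\phi)$. Gamma factors depend only on $\lambda_\phi$. So if $\pi$ has parameter $\phi$, and $\tau$ is supercuspidal with parameter $\sigma$, then
$$\frac{\gamma(s,\pi,\wedge^n_+\times\tau,\psi)}{\gamma(s,\pi^c,\wedge^n_+\times\tau,\psi)}=\gamma(s,\Delta_\phi\otimes\sigma,\psi).\tag{4}$$
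By multiplicativity, only supercuspidal $\tau$ need be considered.

**Lemma 1.** *A nonzero virtual representation $X$ of $W_F$ has an irreducible constituent $\sigma$ with $\gamma(s,X\otimes\sigma^\vee,\psi)\ne1$.*

*Proof.* Let $m(\sigma)$ be the multiplicity of $\sigma$ in $X$. From the $L$-factors, the order of $\gamma(s,X\otimes\sigma^\vee,\psi)$ at $s=0$ is $m(\sigma)-m(\sigma|\cdot|)$. Since $m$ has finite nonempty support, some $\sigma$ has $m(\sigma)\ne0=m(\sigma|\cdot|)$. ∎

### 2.3. Orthogonal building blocks

Recall that $\det\operatorname{Ind}_{M/F}\tau=(\det\operatorname{Ind}_{M/F}1)^{\dim\tau}\cdot(\det\tau)|_{F^\times}$. Let $L/M$ be quadratic and let $\chi$ be a character of $L^\times/M^\times$. Then $\operatorname{Ind}_{L/M}\chi$ is orthogonal with determinant $\omega_{L/M}$. Hence $\operatorname{Ind}_{L/F}\chi$ is orthogonal, and
$$\det\operatorname{Ind}_{L/F}\chi=\omega_{L/M}|_{F^\times}.\tag{5}$$

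When $M=F$ and $\chi^2\ne1$, this representation is irreducible, and we call it **dihedral**. The group $L^\times/F^\times$ is a compact abelian $p$-adic Lie group of positive dimension. So it has a character of order $p$, and each quadratic $L$ gives infinitely many dihedral representations.

**Lemma 2.** *Let $\omega$ be a character of $F^\times$ with $\omega^2=1$. Let $r\ge1$, with $r\ge2$ if $\omega=1$. There are $r$ distinct dihedral representations, outside any given finite set, whose sum has determinant $\omega$.*

*Proof.* Since $|F^\times/F^{\times2}|\ge4$, we can write $\omega$ as a product of $r$ nontrivial quadratic characters. Each is the determinant of infinitely many dihedral representations. ∎

For the next lemma let $p$ be odd and let $E/F$ be quadratic. Let $M_1,\dots,M_r$ be pairwise non-isomorphic extensions of $F$ of odd prime degrees $\ell_i\ne p$. Assume each $M_i$ is either unramified or equal to $F(\varpi^{1/\ell_i})$. Put $L_i=M_iE$.

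**Lemma 3.** *There are characters $\chi_i$ of $L_i^\times/M_i^\times E^\times$ with the following properties. Write $\tau_i=\operatorname{Ind}_{L_i/E}\chi_i$, $R_i=\operatorname{Ind}_{L_i/F}\chi_i$ and $\tau_i|_{P_F}=\bigoplus_{j=1}^{\ell_i}\theta_{ij}$.*

*(a) The $R_i$ are irreducible, orthogonal, pairwise non-isomorphic and nontrivial on $P_F$. They have determinant $\omega_{E/F}$. Also $R_i|_{W_E}=\tau_i\oplus\tau_i^\vee$, with both summands totally isotropic.*

*(b) For $w\in W_E$, the matrix $\tau_i(w)$ is monomial. Its underlying permutation is the action of $w$ on the $F$-embeddings of $M_i$, and its nonzero entries have product $1$.*

*(c) For any nonempty proper subsets $J_i\subset\{1,\dots,\ell_i\}$, the $W_B$-orbit of $\prod_i\prod_{j\in J_i}\theta_{ij}^2$ has at least $\prod_i\ell_i$ elements.*

*Proof.* Let $K$ be the Galois closure of $BM_1\cdots M_r$ over $F$. It is tamely ramified.

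Choose a generator $\alpha_{i1}$ of $M_i$ whose conjugates $\alpha_{ij}$ have sum zero but no vanishing nonempty proper subsum. In the ramified case, $\varpi^{1/\ell_i}$ works, because the cyclotomic polynomial is irreducible over $\mathbb Q$. In the unramified case, take $\ell_iy-\operatorname{tr}y$, where $y$ generates a normal basis.

Fix $\iota\in E^\times$ of trace zero. For scalars $c_i\in F^\times$ put
$$\beta_{ij}=c_i\iota\alpha_{ij},\qquad b_{i,J}=\sum_{j\in J}\beta_{ij}.$$
Choose the $c_i$ so that, for all $(J_i)$, an element of $\operatorname{Gal}(K/F)$ fixing $\sum_ib_{i,J_i}$ fixes every $b_{i,J_i}$. This only requires $(c_i)$ to avoid finitely many proper subspaces of $F^r$.

For $b\in K$, define a character of $1+p\mathcal O_K$ by $\Psi_b(\exp x)=\psi(\operatorname{tr}_{K/F}bx)$. The map $b\mapsto\Psi_b$ is a Galois-equivariant homomorphism with bounded kernel. After multiplying all $c_i$ by a large power of $\varpi^{-1}$, it is injective on the finite set of all conjugates of the elements $\beta_{ij}$ and $2\sum_ib_{i,J_i}$.

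Fix $i$ and drop it from the notation, writing $\beta=\beta_{i1}$. Choose a character $\chi^0$ of $L^\times$ with $\chi^0(\exp x)=\psi(\operatorname{tr}_{L/F}(\beta x/2\ell))$ for $x\in p\mathcal O_L$. Put
$$\chi(y)=\chi^0\big(y^{2\ell}\,N_{L/F}(y)\,N_{L/M}(y)^{-\ell}\,N_{L/E}(y)^{-2}\big).$$
Then $\chi$ is trivial on $M^\times$ and on $E^\times$. Since $\operatorname{tr}_{L/M}\beta=\operatorname{tr}_{L/E}\beta=0$, we have $\chi(\exp x)=\psi(\operatorname{tr}_{L/F}\beta x)$. Thus $\chi\circ N_{K/L}$ restricts to $\Psi_\beta$. Recall that the image of $P_F$ in $K^\times$ is $1+\mathfrak p_K$, which contains $1+p\mathcal O_K$.

(a) The $2\ell_i$ conjugates $\pm\beta_{ij}$ of $\beta_{i1}$ are distinct. Hence the characters $\theta_{ij}^{\pm1}$ occurring in $R_i|_{P_F}$ are distinct. This gives irreducibility and the statement about $R_i|_{W_E}$. The stabilizers of these characters are the conjugates of $W_{L_i}$. The fields $L_i$ differ in degree or in ramification index, so the $R_i$ are non-isomorphic. The determinant follows from (5).

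(b) The matrix is monomial by the definition of induction. The product of its nonzero entries is the value of $\chi_i$ on the transfer of $w$. This is $1$ because $\chi_i|_{E^\times}=1$.

(c) An element of $W_B$ fixing this character fixes $2\sum_ib_{i,J_i}$. It therefore fixes the field $B'=B(b_{1,J_1},\dots,b_{r,J_r})$.

If $M_i$ is unramified, then $b_{i,J_i}$ is a nonzero element of $BM_i$ with trace zero to $B$. It generates $BM_i$ over $B$, so $\ell_i\mid f(B'/B)$. If $M_i$ is ramified, then $b_{i,J_i}$ has valuation in $\frac1{\ell_i}+\frac12\mathbb Z$, so $\ell_i\mid e(B'/B)$. Within each of the two types the $\ell_i$ are distinct. Hence $\prod_i\ell_i$ divides $[B':B]$. ∎

## 3. Proof of Theorem A(1)

The main step is to find a nonsingular element in the image of inertia.

**Proposition 4.** *Let $3\le n<N(F)$. Let $V$ be a sum of irreducible self-dual representations of $W_F$, each of dimension greater than $1$, with $\dim V\le2n$. Then some element of $I_F$ has no eigenvalue $\pm1$ on $V$.*

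*Proof.* The hypothesis gives $q\equiv1\pmod4$ and $n\le p$. Let $P\subset I$ be the images of $P_F\subset I_F$ in $\mathrm{GL}(V)$. They are finite, $P$ is a $p$-group, and $I/P$ is cyclic. It suffices to find an element of $I$ of odd order with no nonzero fixed vector.

Write $V=V_0\oplus V_1$, where $V_0=V^P$. Since $|P|$ is odd, no nontrivial irreducible representation of $P$ is self-dual. Hence
$$V_1|_P=\bigoplus_j(\theta_j\oplus\theta_j^\vee)$$
with each $\theta_j$ irreducible and nontrivial. Put $\dim V_1=2m$.

Suppose some $\theta_j$ has dimension greater than $1$. Its dimension is then at least $p\geq n$, so $V=\theta_j\oplus\theta_j^\vee$. A nontrivial central element of $P$ acts on both summands by nontrivial scalars, and we are done. So assume that all $\theta_j$ are characters.

*The wild part.* If $m>0$, the $m\le p$ subgroups $\ker\theta_j$ have index at least $p$ and all contain $1$. Their union has at most $p(|P|/p-1)+1<|P|$ elements. So some $u\in P$ has no fixed vector in $V_1$. If $m=0$, put $u=1$.

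*The tame part.* Let $\rho$ be an irreducible summand of $V_0$. Then $\rho|_I$ is the sum of the distinct characters $\xi^{q^j}$, $0\le j<\dim\rho$, for some character $\xi$ of $I/P$. Since $\dim\rho>1$, the order of $\xi$ exceeds $2$. Self-duality gives $\dim\rho=2d$ and $\xi^{q^d+1}=1$.

As $q^d+1\equiv2\pmod4$, the order of $\xi$ has an odd prime factor $\ell_\rho$, and $2\ell_\rho\mid q^d+1$. Therefore
$$\ell_\rho+d\ge N(F)>n\ge m+d,\qquad\text{so}\qquad \ell_\rho>m.$$
Let $S$ be the set of primes $\ell_\rho$. It contains neither $2$ nor $p$. Lift a generator of $I/P$ to $I$, and let $t$ be the $S$-part of the lift. By the choice of $S$, the element $t$ has no fixed vector in $V_0$.

*Combining the two.* The element $t$ permutes the pairs $\{\theta_j,\theta_j^{-1}\}$, of which there are at most $m$. Every prime dividing the order of $t$ exceeds $m$, so $t$ fixes each pair. Its order is odd, so it fixes each $\theta_j$. These characters separate the elements of $P$, so $t$ centralizes $P$.

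Thus $t$ and $u$ commute and have coprime odd orders. So $tu$ has odd order, and both $t$ and $u$ are powers of it. Hence $tu$ has no fixed vector in $V_0$ or in $V_1$. ∎

**Corollary 5.** *If $n<N(F)$ and $\phi$ is an even discrete parameter, then $\Delta_\phi\ne0$.*

*Proof.* For $n\ge3$, apply Proposition 4 to $\bigoplus_i\rho_i$. For the resulting $w\in I_F$, the element $\lambda_\phi(w)=\bigoplus_i\rho_i(w)^{\oplus a_i}$ is nonsingular. So the character of $\Delta_\phi$ does not vanish at $w$.

The case $n=2$ is known [M], and we include the short argument. If $\phi=\rho\otimes S_2$, then $\lambda_\phi(w)$ is nonsingular whenever $|w|\ne1$. Otherwise $\phi$ is trivial on $\mathrm{SL}_2(\mathbb C)$. The map $(\wedge_+^2,\wedge^2_-):\mathrm{SO}_4\to\mathrm{SO}_3\times\mathrm{SO}_3$ is onto, and the preimage of the diagonal is the stabilizer $\{\pm1\}\times\mathrm{SO}_3$ of a line. If $\Delta_\phi=0$, the two resulting homomorphisms $W_F\to\mathrm{SO}_3$ are conjugate under $\mathrm O_3=\{\pm1\}\times\mathrm{SO}_3$, hence under $\mathrm{SO}_3$. Then $\phi$ stabilizes a line, contrary to evenness. ∎

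*Proof of Theorem A(1).* By (F2), $\phi_\pi$ and $\phi_{\pi'}$ are isomorphic as representations. If $\pi'\not\cong\pi$, then (F1) shows that $\pi'\cong\pi^c$ and that $\phi_\pi$ is even. Corollary 5, Lemma 1 and (4) now contradict $(*)$. ∎

## 4. Proof of Theorem A(2)

Call a representation of $W_F$ a **seed of rank $r$** if:

- it is a multiplicity-free sum of even-dimensional irreducible orthogonal representations, of total dimension $2r$; and
- every element of its image is singular.

A seed $\phi$ of rank $n$ and determinant $1$ is an even discrete parameter. By (F1) it gives a generic supercuspidal $\pi\not\cong\pi^c$. Each $\phi(w)$ has a nonzero eigenspace for $1$ or $-1$. That eigenspace is nondegenerate, so $\phi(w)$ commutes with a reflection. Hence $\phi(w)$ and $\phi^c(w)$ are conjugate in $\mathrm{SO}_{2n}(\mathbb C)$ for every $w$. The composites of $\phi$ and $\phi^c$ with any algebraic representation therefore have the same character, and all twisted gamma factors agree. This is also the mechanism behind the examples in [W, M, AS].

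So we need a seed of determinant $1$ in each rank $n\ge N(F)$. By Lemma 2, a seed with nontrivial determinant extends to a seed of determinant $1$ in every larger rank. It is therefore enough to construct either

- a seed of rank $N(F)-1$ with nontrivial determinant, or
- two seeds of rank $N(F)$, one with trivial and one with nontrivial determinant.

### Case 1: $q\not\equiv1\pmod4$, so $N(F)=3$

There are $a,b\in F^\times$, independent modulo squares, with Hilbert symbol $(a,b)=1$. If $q\equiv3\pmod4$, take $a=\varpi$ and $b=-\varpi$. If $p=2$, then $F^\times/F^{\times2}$ has dimension at least $3$, so the orthogonal complement of any nonsquare $a$ contains a suitable $b$. Write $\omega_a=(a,\cdot)$ and $\omega_b=(b,\cdot)$.

Let $E=F(\sqrt a)$ and choose $z\in E$ of norm $b$. Put $\rho_0=\operatorname{Ind}_{E/F}\omega_{E(\sqrt z)/E}$. It is defined over $\mathbb R$, hence orthogonal. It is irreducible because $b$ is not a square in $E$. Its determinant is $\omega_a\omega_b$.

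Let $\rho_1$ be dihedral with determinant $\omega_a$. Then $\rho_0(w)$ is singular for $w\in W_E$, and $\rho_1(w)$ is singular for $w\notin W_E$. So $\rho_0\oplus\rho_1$ is a seed of rank $2$ with determinant $\omega_b\ne1$.

### Case 2: $q\equiv1\pmod4$ and $N(F)=\ell+d$ with $2\ell\mid q^d+1$

Here $\ell$ is odd and $\ell\ne p$. By the minimality of $d$, the order of $q$ modulo $\ell$ is $2d$. The Galois group $\Gamma$ of $X^\ell-\varpi$ acts on the roots as the group of affine maps $x\mapsto q^jx+b$ of $\mathbb Z/\ell$.

Let $\rho_0$ be the representation of $\Gamma$ induced from a nontrivial character of the translation subgroup. It is tame and irreducible, of dimension $2d$. It is orthogonal, being induced from a real two-dimensional representation of $\{x\mapsto\pm x+b\}$.

The restriction of $\rho_0$ to a point stabilizer is the regular representation of a cyclic group of order $2d$. Hence $\det\rho_0$ is the unramified quadratic character. Moreover, $\rho_0(w)$ has the eigenvalue $1$ whenever $w$ fixes a root. The remaining $w$ act as nontrivial translations, which are $\ell$-cycles.

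Take any quadratic $E/F$, and let $R_1$ be given by Lemma 3 for $M_1=F(\varpi^{1/\ell})$. Suppose that $w$ acts as an $\ell$-cycle.

- If $w\notin W_E$, then $\det R_1(w)=-1$.
- If $w\in W_E$, then $\tau_1(w)$ has characteristic polynomial $X^\ell-1$, by Lemma 3(b).

In both cases $R_1(w)$ is singular. So $\rho_0\oplus R_1$ is a seed of rank $d+\ell$. Its determinant is trivial if $E$ is unramified and nontrivial if $E$ is ramified.

### Case 3: $q\equiv1\pmod4$ and $N(F)=p+1$

We must have $q>p$. Otherwise, a prime factor $\ell$ of $(p+1)/2$ would give $N(F)\le\ell+1<p+1$.

*Trivial determinant.* Let $E/F$ be unramified quadratic, with residue fields $k_E/k_F$. The additive quotient group $k_E/k_F$, of order $q$, is a quotient of $E^\times/F^\times$. Hence so is $(\mathbb Z/p)^2$.

Choose nontrivial characters $\chi_0,\dots,\chi_p$ of $(\mathbb Z/p)^2$ whose kernels are its $p+1$ lines. Every $w\in W_E$ is killed by some $\chi_j$. Every $w\notin W_E$ has determinant $-1$ on each $\operatorname{Ind}_{E/F}\chi_j$. So $\bigoplus_j\operatorname{Ind}_{E/F}\chi_j$ is a seed of rank $p+1$, with determinant $\omega_{E/F}^{p+1}=1$.

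*Nontrivial determinant.* Take distinct quadratic extensions $E_1,E_2$, and characters $\eta_i$ of $E_i^\times/F^\times$ of order $p$. Put
$$\rho=\operatorname{Ind}_{E_1/F}\eta_1,\qquad\sigma_j=\operatorname{Ind}_{E_2/F}\eta_2^j\quad\Big(1\le j\le\frac{p-1}2\Big).$$
The representations $\rho$ and $\sigma_1$ cut out dihedral extensions of degree $2p$ with different quadratic subfields. These extensions are therefore linearly disjoint. It follows that the summands of
$$\rho\oplus\sigma_1\oplus\bigoplus_j(\rho\otimes\sigma_j)$$
are irreducible, orthogonal and distinct. The rank is $p+1$, and the determinant is $\omega_{E_1/F}\,\omega_{E_2/F}\ne1$.

Suppose that $\rho(w)$ and $\sigma_1(w)$ are both nonsingular. Then $w\in W_{E_1}\cap W_{E_2}$, and $\eta_1(w),\eta_2(w)$ are primitive $p$-th roots of unity. So $\eta_1(w)=\eta_2(w)^{\pm j}$ for some $j$, and $(\rho\otimes\sigma_j)(w)$ has the eigenvalue $1$. Thus the sum is a seed.

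This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Throughout this section $3\le n<N(F)$, so $q\equiv1\pmod4$ and $n\le p$. By §3, $\kappa(n,F)$ is the least $K$ with the following property: for every even discrete $\phi$, there is an irreducible $\sigma$ of dimension at most $K$ with $\gamma(s,\Delta_\phi\otimes\sigma,\psi)\neq1$.

We use the following standard description of the summands.

**Lemma 6.** *Let $\phi=\bigoplus\rho_i\otimes S_{a_i}$ be even. Then $\rho_i=\operatorname{Ind}_{L_i/F}\chi_i$, where $\chi_i$ is a character, $L_i/F$ is tame, and $L_i$ is quadratic over an intermediate field $M_i$. The lines of this induced representation are isotropic and form mutually orthogonal hyperbolic pairs. If $\rho_i$ is orthogonal, then $\chi_i|_{M_i^\times}=1$.*

*Proof.* Let $V$ be the space of $\rho_i$, and let $P\subset I$ be the images of $P_F\subset I_F$.

Suppose $P$ is nonabelian. As in Proposition 4, we then have $n=p$, $\phi=\rho_i$ and $V|_P=\theta\oplus\theta^\vee$. The two summands are totally isotropic of odd dimension $p$. By irreducibility some $w$ exchanges them, and then $\det\phi(w)=-1$, a contradiction. So $P$ is abelian.

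For a character $\theta$ of $P$, let $I_\theta$ be its stabilizer in $I$. Since $I_\theta/P$ is cyclic, $I_\theta$ acts on the $\theta$-eigenspace through an abelian group. So $V$ is the direct sum of its nonzero eigenspaces $V_{\theta,\xi}$, where $\xi$ is a character of $I_\theta$ extending $\theta$. The group $W_F$ permutes these spaces transitively.

The stabilizer $W_L$ of one such space contains $P_F$ and acts irreducibly on it. Its inertia subgroup acts by scalars, so the space is a line.

The invariant form pairs $V_{\theta,\xi}$ only with $V_{\theta^{-1},\xi^{-1}}$. If these lines coincided, we would have $\theta=1$ and $\xi^2=1$. The line would then be $W_F$-stable, which is impossible. Let $W_M$ be the stabilizer of this pair of lines, so that $[L:M]=2$. In the orthogonal case, $W_M$ acts on their span with determinant $\omega_{L/M}$, which gives $\chi|_{M^\times}=1$. ∎

### 5.1. The case n = 3

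**Upper bound.** If $[M:F]$ is odd, then $F^\times/F^{\times2}\to M^\times/M^{\times2}$ is bijective. So by Lemma 6 and (5), an orthogonal $\rho_i$ of dimension $2$ or $6$ has nontrivial determinant. Symplectic representations have trivial determinant. It follows that an even $\phi$ is trivial on $\mathrm{SL}_2(\mathbb C)$, with summands of dimensions $(2,2,2)$ or $(2,4)$.

We claim there is a normal subgroup $H\subset W_F$ of index $4$ such that $\phi(H)$ lies in a maximal torus and $\phi(w)$ is singular for $w\notin H$.

In type $(2,2,2)$, the three determinants are the three nontrivial quadratic characters, and $H=W_B$ works.

In type $(2,4)$, write $\phi=\rho_1\oplus\operatorname{Ind}_{L/F}\chi$ with $L\supset M$ as in Lemma 6. Since $-1$ is a square, $\operatorname{Gal}(M/F)$ acts trivially on $M^\times/M^{\times2}$. So $L/F$ is Galois, and $\omega_{L/M}$ is trivial on $N_{M/F}M^\times$. The nontrivial character $\det\rho_1=\omega_{L/M}|_{F^\times}$ must therefore be $\omega_{M/F}$. Elements outside $W_M$ are singular on $\rho_1$. Elements of $W_M\setminus W_L$ are singular on $\operatorname{Ind}_{L/M}\chi$. So $H=W_L$ works.

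By (1) and (3), $4\Delta_\phi$ is a difference of two representations of dimension $16$. Hence the positive and negative parts of $\Delta_\phi$ have dimension at most $4$. Adding trivial representations to both, write $\Delta_\phi=A-A'$, where $A,A'$ have dimension $4$ and finite image. They have equal determinants, and $A\not\cong A'$ by Corollary 5. Now (F2) gives $\kappa(3,F)\le2$.

**Lower bound.** The factors $\gamma(s,\Delta_\phi\otimes\sigma,\psi)$ do not depend on $\psi$, since $\Delta_\phi\otimes\sigma$ has dimension $0$ and determinant $1$. Take $\psi$ of level one.

Let $E_1$ be the unramified quadratic extension, and $E_2,E_3$ the ramified ones. Choose characters $\chi_i$ of $E_i^\times/F^\times$ with $\chi_i^2\ne1$, such that $\chi_1$ is tame and $\chi_2$ has larger level than $\chi_3$. Then $\phi=\bigoplus_i\operatorname{Ind}_{E_i/F}\chi_i$ is an even parameter, trivial on $\mathrm{SL}_2(\mathbb C)$.

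Restrict the $\chi_i$ to $W_B$. Each nontrivial element of $\operatorname{Gal}(B/F)$ inverts exactly two of them. So (1) and (3) give
$$\pm\Delta_\phi=\operatorname{Ind}_{B/F}\big((\chi_1-\chi_1^{-1})\chi_2\chi_3\big).$$

Let $\eta$ be a quasi-character of $F^\times$. The level of $\chi_2$ is odd, while that of $\eta\circ N_{E_2/F}$ is even. So their product has level at least that of $\chi_2$. The extensions $B/E_2$ and $B/E_3$ are unramified. Hence the character $\chi_2\chi_3\eta$ of $W_B$ is wild, and its element $b$ in (F3) can be taken in $E_2^\times$.

Then $N_{B/E_1}b\in F^\times$, where $\chi_1$ is trivial. By (F3) over $B$ and inductivity in degree zero, $\gamma(s,\Delta_\phi\otimes\eta,\psi)=1$. Thus $\kappa(3,F)=2$.

### 5.2. The upper bound in general

Let $\phi$ be even, and use the notation of Lemma 6. Let $K_0$ be the Galois closure of the compositum of the $M_i$, and $K$ that of the $L_i$. The extension $K/K_0$ is generated by square roots, so $[K:K_0]\le4$.

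The restriction $\lambda_\phi|_{W_K}$ is a sum of characters. Hence every constituent of $\Delta_\phi$ has dimension at most $[K:F]$. The tame Galois group $\operatorname{Gal}(K_0/F)$ is metacyclic, and it acts faithfully on a set of size $\sum_i[M_i:F]\le n$. By Corollary 5 and Lemma 1,
$$\kappa(n,F)\le4\mu(n),\tag{6}$$
where $\mu(n)$ is the largest order of a metacyclic subgroup of the symmetric group on $n$ letters.

The next lemma is a variant of Landau's estimate for the largest order of a permutation.

**Lemma 7.** $\log\mu(n)\le(1+o(1))\sqrt{2n\log n}$.

*Proof.* Let $\Gamma$ be such a subgroup, with a normal cyclic subgroup $C$ and cyclic quotient. Write $|\Gamma|=\prod_\ell\ell^{a_\ell}$.

A Sylow $\ell$-subgroup is a product of two cyclic $\ell$-groups, each of order at most $n$. So $\ell^{a_\ell}\le n^2$, and the primes $\ell\le\sqrt n$ contribute $O(\sqrt n)$ to $\log|\Gamma|$. For $\ell>\sqrt n$ we have $a_\ell\le2$ and $\ell^2\nmid|C|$.

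Call a prime $\ell>\sqrt n$ *exceptional* if $\ell\mid r-1$ for some prime $r$ dividing $|C|$. Each $r$ gives at most one such $\ell$. The primes dividing $|C|$ have sum at most $n$, so at most $\sqrt n/\log n$ of them exceed $Y=\sqrt n\log n$.

If $r=k\ell+1\le Y$, then $k\le\log n$. By the upper bound sieve [HR, Theorem 3.12], the number of primes $\ell\le y$ with $k\ell+1$ prime is $O\big(\frac k{\varphi(k)}\frac y{\log^2y}\big)$, uniformly in $k$. So the number of exceptional primes is
$$\ll\frac{\sqrt n}{\log n}+\sum_{k\le\log n}\frac Y{\varphi(k)\log^2n}\ll\frac{\sqrt n\,\log\log n}{\log n}.$$
They contribute $O(\sqrt n\log\log n)$ to $\log|\Gamma|$.

Let $\sum'$ denote a sum over the remaining primes $\ell>\sqrt n$. These do not divide $|\operatorname{Aut}C|$, so their Sylow subgroups lie in the centralizer $Z$ of $C$ in $\Gamma$. The group $Z$ is abelian, since $C$ is central in it and $Z/C$ is cyclic. The order of an abelian permutation group divides the product of its orbit lengths. Therefore $\sum'a_\ell\,\ell\le n$.

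Put $x=\sqrt{(n\log n)/2}$ and $h=(\log x)/x$. The function $(\log y)/y$ decreases for $y\ge3$. Using this and the prime number theorem,
$$\sum\nolimits'a_\ell\log\ell\ \le\ hn+2\sum_{3\le\ell\le x}(\log\ell-h\ell)\ =\ (1+o(1))\Big(x+2\big(x-\tfrac x2\big)\Big).$$
The right side is $(1+o(1))\sqrt{2n\log n}$. ∎

### 5.3. The lower bound in general

Let $n\ge10$. Let $x$ be the largest prime with $4+2\sum_{3\le\ell\le x}\ell\le n$, where $\ell$ runs over primes. Put
$$D=\prod_{3\le\ell\le x}\ell^2 .$$

**Proposition 8.** *There is an even parameter $\phi$, trivial on $\mathrm{SL}_2(\mathbb C)$, such that $\gamma(s,\Delta_\phi\otimes\sigma,\psi)=1$ whenever $\dim\sigma<D$. In particular $\kappa(n,F)\ge D$.*

*Proof.* Let $3\le\ell\le x$ be prime. Then $2\ell<n\le p$. The order of $q$ modulo $\ell$ is odd, since an even order $2d$ would give $N(F)\le\ell+d<n$.

For each such $\ell$, take the unramified extension of degree $\ell$ and the extension $F(\varpi^{1/\ell})$. Call all these fields $M_1,\dots,M_r$. Their Galois closures have odd degree, $r$ is even, and $\prod_i\ell_i=D$. Fix a quadratic $E/F$, and let $\chi_i,\tau_i,R_i$ be given by Lemma 3.

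Let $\phi_0$ be a sum of two distinct tame dihedral representations induced from the unramified quadratic extension. These exist because $q+1\ge6$. Let $\phi_1$ be the sum of all the $R_i$ and of $n-2-\sum_i\ell_i\ge2$ further dihedral representations. By Lemma 2, we can choose the latter so that $\det\phi_1=1$ and $\phi=\phi_0\oplus\phi_1$ is multiplicity-free. Then $\phi$ is an even parameter of dimension $2n$.

**Claim.** *Each irreducible constituent of $\Delta(\phi_1)$ restricts to $P_F$ as a sum of characters whose $W_F$-orbits have at least $D$ elements.*

Let $H$ be the intersection of the kernels of the determinants of the summands of $\phi_1$. Then $W_B\subset H\subset W_E$, and $\phi_1(w)$ is singular for $w\notin H$.

For $w\in H$, all cycles of the monomial matrix $\tau_i(w)$ have odd length. Their number is therefore odd. Let $z_\nu$ be the product of the entries along the cycle $\nu$. By Lemma 3(b), $\prod_\nu z_\nu=1$.

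The eigenvalues on a cycle of odd length $k$ are the solutions of $y^k=z_\nu$, and they satisfy $\prod_y(y-y^{-1})=z_\nu-z_\nu^{-1}$. Put $\tau_i'=\operatorname{Ind}_{L_i/E}\chi_i^2$. Then
$$\det\big(\tau_i(w)-\tau_i(w)^{-1}\big)=\prod_\nu(z_\nu^2-1)=-\det\big(1-\tau_i'(w)\big).$$
By (1), the left side is the character of $\pm\Delta(R_i|_H)$. Expand the right side in exterior powers. Since $\det\tau_i'=1$ and $\ell_i$ is odd, the terms of degrees $0$ and $\ell_i$ cancel. Thus
$$\Delta(R_i|_H)=\pm\sum_{k=1}^{\ell_i-1}(-1)^k\wedge^k\tau_i'|_H .$$

Each dihedral summand of $\phi_1$ contributes a difference of two characters of $H$. By (2), $\Delta(\phi_1|_H)$ is therefore an integer combination of representations
$$\eta\otimes\bigotimes_i\wedge^{k_i}\tau_i'|_H,\qquad 0<k_i<\ell_i,$$
where $\eta$ is a character of $H$. The characters of $P_F$ occurring in these are $\eta\prod_i\prod_{j\in J_i}\theta_{ij}^2$ with $|J_i|=k_i$. Since $W_B$ fixes $\eta$, Lemma 3(c) shows that their orbits have at least $D$ elements. The claim now follows from (3).

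Let $\dim\sigma<D$. Then $\sigma^\vee|_{P_F}$ contains no character with an orbit of size at least $D$. By the claim, $\Delta(\phi_1)\otimes\sigma$ is an integer combination of representations $U$ with $U^{P_F}=0$.

On the other hand, $\Delta(\phi_0)$ is tame, with dimension $0$ and determinant $1$. By (F3), $\gamma(s,\Delta(\phi_0)\otimes U,\psi)=1$ for each such $U$. Since $\Delta_\phi=\pm\Delta(\phi_0)\otimes\Delta(\phi_1)$, the proposition follows. ∎

*End of the proof of Theorem B.* The prime number theorem gives $n\sim x^2/\log x$, and so
$$\log D\sim2x\sim\sqrt{2n\log n}.$$
Together with (6) and Lemma 7, this proves part 2. Both bounds are independent of $F$.

If $n\ge20$, then $x\ge5$, so $D\ge9x^2$. The next prime after $x$ is at most $2x-1$, and the odd integers from $3$ to $2x-1$ sum to $x^2-1$. By the maximality of $x$, we get $n<4+2(x^2-1)<D$. This proves part 3.

The parameters used for the lower bounds are trivial on $\mathrm{SL}_2(\mathbb C)$, so by (F1) they belong to supercuspidal representations. ∎
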